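\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[text={16.5cm,24.2cm},centering]{geometry}

\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

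\begin{center}
{\LARGE Mixed-state phases of string-net models\\[.5ex] are classified by premodular categories}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Ellison and Cheng conjectured that mixed-state topological order in two dimensions is classified by premodular categories. We prove this classification for the fixed-point states that describe the incoherent proliferation of anyons in string-net models. Such a state is given by a unitary fusion category $\C$ and a fusion subcategory $\B$ of its Drinfeld centre, whose braiding may be degenerate. Two of these states are related by a locally reversible circuit of quantum channels if and only if their categories $\B$ are braided equivalent.

For equivalent categories we construct an exact circuit whose depth and gate diameter are universal constants. Conversely, a single locally reversible circuit whose range is a small fraction of the system size forces the categories to be equivalent. For categories without transparent bosons, the same classification holds under two-way connectivity by arbitrary local channels. The proofs treat the states as flat states of a lattice gauge theory for $\B$ that acts on the string-net model by holonomies.
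\end{abstract}

\section{Introduction}

{\bf Motivation}\newline
Local noise turns the ground state of a topologically ordered lattice model into a mixed state. If the noise proliferates a family of anyons, only the anyons that braid trivially with this family keep string operators with sharp values. They form a unitary braided fusion category, or \emph{premodular category}. Its braiding can be degenerate, which is not expected to happen in a gapped ground state of a spin system. Ellison and Cheng \cite{EC} conjectured that these categories classify mixed-state topological order in two dimensions. A closely related proposal is due to Sohal and Prem \cite{SP}.

The equivalence relation used in \cite{EC} is \emph{two-way connectivity} \cite{CP}: each of two states is obtained from the other by a shallow circuit of channels. This relation can lose track of transparent bosons. For instance, the classical loop ensemble in the plane has the category $\Rep(\mathbb Z_2)$ and is two-way connected to a product state \cite{EC}. Sang, Lessa, Mong, Grover, Wang and Hsieh \cite{SLM} therefore refined the relation by requiring the circuit to be \emph{locally reversible}. They showed that the loop ensemble then becomes non-trivial, and that topological degeneracy and the anomalies of abelian higher-form symmetries are invariants.

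Further invariants were obtained in \cite{YSL,HKSS}, and a general classification framework was proposed in \cite{WWD}. Ogata \cite{Og1,Og2} assigned braided $C^*$-tensor categories to mixed states with a form of approximate Haag duality and studied their monotonicity under channels. Circuits between states with the same anyons were constructed in \cite{KR} for pure states with a gapped boundary. The recent article \cite{Why}, on the classification of topological phases by their anyons, constructs circuits in both directions between a topological state and a mixed string-net state. To our knowledge, these results leave both halves of the conjecture open for general premodular categories, even for exactly solvable states:

\begin{compactenum}
\item Does the phase forget the model from which the state was obtained? A given category can survive in many inequivalent string-net models. If its braiding is degenerate, it is not a tensor factor of their anyon theories.
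\item Does the phase remember the entire category? This includes the associator and the transparent objects, which are not determined by fusion rules, twists and mutual statistics.
\end{compactenum}

\medskip
{\bf Main results}\newline
We answer both questions affirmatively for decohered string-net states. These are the states $\rho(\C,\B)$ of Definition \ref{def:state}, on an $L\times L$ square lattice. Here $\C$ is the input category of a Levin-Wen model \cite{LW} and $\B\subset Z(\C)$ is the category of surviving anyons. Every premodular category occurs in this way. The main result is Theorem \ref{th:main}:

\begin{theorem*}
There is a universal constant $\kappa$ for which the following are equivalent:
\begin{compactenum}[(i)]
\item The categories $\B_1$ and $\B_2$ are braided equivalent.
\item For every $L\geq 10$, a locally reversible circuit with at most $1200$ layers of gates on $9\times 9$ squares maps $\rho(\C_1,\B_1)$ to $\rho(\C_2,\B_2)$.
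\item For some $L$, a locally reversible circuit of range at most $L/\kappa$ maps $\rho(\C_1,\B_1)$ to $\rho(\C_2,\B_2)$.
\end{compactenum}
\end{theorem*}

If neither category contains a non-trivial transparent boson, these conditions are also equivalent to two-way connectivity (Corollary \ref{cor:twoway}). As in the definition of \cite{EC}, circuits are required to produce their target exactly. We do not treat approximate circuits, and we do not claim that every two-dimensional mixed state is equivalent to one of the states $\rho(\C,\B)$.

\medskip
{\bf Detailed description of results}\newline
Ribbon graphs coloured by $\B$ act on a string-net model when they are placed on top of the string-net. We call the resulting operators \emph{holonomies}. For the representations of a Hopf algebra, the algebra of these ribbon graphs is the algebra of observables of a lattice gauge theory \cite{AGS}. Meusburger \cite{Me} represented the gauge theory for a Drinfeld double on Kitaev's model by holonomies, and proved that this representation is faithful when each face of the lattice contains exactly one marked corner, or \emph{cilium}. We use this technique for an arbitrary subcategory of a Drinfeld centre. The proof has three parts.

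$\bullet$ {\bf Partial traces:} Up to on-site weights, $\rho(\C,\B)$ is the holonomy of an idempotent that depends only on $\B$. We show that a partial trace over a region annihilates all holonomies that pass through its interior (Lemma \ref{lem:kill}). Consequently, a change of the microscopic model inside a region cannot be seen from the outside.

$\bullet$ {\bf Domain walls:} We introduce models in which some vertices carry $\C$ and the others carry $\B$. Their states are products of commuting local operators. Hence a vertex can be converted by erasing its neighbourhood and applying a recovery channel \cite{Pe}, and this step can be undone in the same way. Recovery channels have been used to build and reverse circuits in \cite{BrK,SH}, and moving boundaries are used in \cite{KR}. The point here is to find intermediate states with matching marginals. The outcome is Theorem \ref{th:circuit}, which answers the first question.

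$\bullet$ {\bf Reconstruction of the category:} We pull open holonomies back through a circuit and show that, away from their ends, they are holonomies of the initial state. Their ends define a braided tensor functor (Theorem \ref{th:functor}). This is a finite-volume argument in the manner of superselection theory \cite{DHR,Og1}, and it uses boundary algebras similar to those of \cite{JNPW}. Local reversibility then forces the functor to be fully faithful (Proposition \ref{prop:full}), which answers the second question.

\medskip
{\bf Structure of the article:} Section \ref{sec:background} collects the facts on fusion categories and ribbon graphs that we need, and Section \ref{sec:phases} those on circuits. Section \ref{sec:hol} defines the holonomies and the states. The circuits are constructed in Section \ref{sec:walls}. Section \ref{sec:functor} derives a braided functor from a circuit, and Section \ref{sec:class} completes the classification.

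\section{Background}
\label{sec:background}

\subsection{Notations and conventions}

We denote by $\Gamma$ the square lattice on $V=(\mathbb Z/L\mathbb Z)^2$, with $L\geq 10$ and with edges oriented north and east. Distances are taken in the maximum norm. Each edge has two \emph{edge ends}. At each vertex we place a cilium in the north-east corner and number the edge ends $1,\ldots,4$ in the order north, west, south, east. Thus every face contains one cilium.

A \emph{region} $Y\subset V$ is identified with the full subgraph on its vertices. Its faces are the faces with four corners in $Y$. It is a \emph{disc} if its union with these faces is contractible. We write $\partial Y$ for the set of edge ends at vertices of $Y$ whose edges leave $Y$. For an edge end $h$ and an object $y$ we set $y^h=y$ if $h$ is outgoing and $y^h=y^*$ if it is incoming. At a given vertex, $y_i^h$ refers to the $i$th edge end.

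All Hilbert spaces are finite-dimensional. We write $\Tr_R$ for the partial trace over a region $R$ and $\tr$ for the categorical trace.

\subsection{Fusion categories}

General references are \cite{EGNO,Mu}. A unitary fusion category $\C$ is taken to be strict and carries its canonical spherical structure. We denote by $\Irr\C\ni 1$ a set of representatives of the simple objects, by $d_x$ the dimension of $x$, and set $\dim\C=\sum_{x\in\Irr\C}d_x^2$. The adjoint of a morphism $\mu$ is $\mu^\dagger$ and its dual is $\mu^*$. Objects of the unitary centre $Z(\C)$ are drawn as strands that pass \emph{over} the strands of $\C$, and we use the same letter for their underlying objects.

Sums over $\mu:x\to y$, with $x$ simple, run over a basis of isometries with mutually orthogonal ranges. Semisimplicity gives
\begin{equation}\label{eq:complete}
\id_y=\sum_{x\in\Irr\C}\sum_{\mu:x\to y}\mu\mu^\dagger,\qquad\qquad
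\sum_{\mu:x\to y}\tr(\mu^\dagger g)\tr(g'\mu)=d_x\tr(g'g)
\end{equation}
for $g:x\to y$ and $g':y\to x$. For $K\in\End(y)$ it gives
\begin{equation}\label{eq:qtrace}
\sum_{t\in\Irr\C}d_t\,\Tr_{\Hom(1,t\oo y)}\big(f\mapsto(\id_t\oo K)f\big)=\tr K.
\end{equation}

\begin{lemma}[{\cite[Lemma 2.2]{BK}}]\label{lem:circle}
Let $b\in Z(\C)$ and $\varphi\in\Hom_\C(b,1)$. Surround $\varphi$ by a circle labelled $x$ that passes under $b$, and sum over $x\in\Irr\C$ with weights $d_x$. The result lies in $\Hom_{Z(\C)}(b,1)$.
\end{lemma}

\begin{definition}
A {\bf premodular category} is a unitary braided fusion category. A {\bf realisation} $(\C,\B)$ of a premodular category $\B$ is a unitary fusion category $\C$ with a fully faithful unitary braided functor $\B\to Z(\C)$. The {\bf canonical realisation} $(\B,\B)$ is given by the braiding of $\B$.
\end{definition}

A \emph{transparent boson} is a simple object with trivial twist whose double braiding with every object is trivial. We use the following two results.

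\begin{theorem}\label{th:cited}$\quad$
\begin{compactenum}
\item Every monoidal equivalence of unitary fusion categories is monoidally isomorphic to a unitary one \cite{Re}.
\item If a premodular category has no transparent boson other than $1$, so that its M\"uger centre is $\mathrm{Vec}$ or $\mathrm{sVec}$, then every braided tensor functor from it to a braided fusion category is fully faithful \cite[Corollary 3.26]{DMNO}.
\end{compactenum}
\end{theorem}

\subsection{Networks}

Let $\B$ be a premodular category and $G\subset\Gamma$ a subgraph. Replacing vertices by discs and edges by bands thickens $G$ to a surface $\Sigma_G$. The \emph{skein algebra} $\Sk_\B(G)$ is spanned by the $\B$-coloured ribbon graphs in $\Sigma_G\times[0,1]$, modulo the relations that hold in $\B$ inside balls. In the product $W'W$, the graph $W'$ lies on top of $W$.

A \emph{network} $W=(b_e,N_v)$ consists of a colour $b_e\in\B$ for each edge of $G$ and a morphism $N_v:1\to b_1^h\oo\cdots\oo b_4^h$ for each vertex, where edges outside $G$ have colour $1$. Networks span $\Sk_\B(G)$, and the only relations between them are multilinearity and moving a morphism from one end of an edge to the other. Hence
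\begin{equation}\label{eq:skein}
\Sk_\B(G)=\bigoplus_{b_e\in\Irr\B}\ \bigotimes_{v}\Hom_\B(1,b_1^h\oo\cdots\oo b_4^h),
\end{equation}
see for instance \cite{Kir}. This defines the \emph{component} of an element with prescribed simple colours on a set of edges. For a region $Y$ and objects $M_h$, $h\in\partial Y$, we define in the same way the space $\Sk_\B(Y;M)$ of networks with a leg $M_h$ at each $h\in\partial Y$. If $Y$ is a disc, filling its faces gives an evaluation map $\ev:\Sk_\B(Y;M)\to\Hom_\B(1,\bigotimes_hM_h)$, with the factors in their order along the boundary.

For a face $p$, let $\gamma_p(b)$ be the circle around $p$ with colour $b$. We set
$$
\Omega_p=\frac1{\dim\B}\sum_{b\in\Irr\B}d_b\,\gamma_p(b),\qquad\qquad \Omega_Y=\prod_{p\text{ face of }Y}\Omega_p .
$$
The circles $\gamma_p(b)$ are parallel to the boundary of the surface and multiply by the fusion rules. Hence the $\Omega_p$ are central idempotents. They have the usual \emph{sliding property}: in the presence of $\Omega_p$, any strand can be moved across $p$ \cite{Kir}. We call $\xi\in\Sk_\B(Y;M)$ \emph{flat} if $\Omega_Y\xi=\xi$. The next lemma is a form of a standard fact about string-nets \cite{Kir,GHK}.

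\begin{lemma}\label{lem:disc}
Let $Y$ be a disc with $n$ faces and let $\mathcal T$ be a spanning tree of $Y$.
\begin{compactenum}
\item The map $\ev$ is an isomorphism from the flat elements of $\Sk_\B(Y;M)$ to $\Hom_\B(1,\bigotimes_hM_h)$.
\item If $\xi$ is flat, its component with colour $1$ on all edges outside $\mathcal T$ is $(\dim\B)^{-n}\xi_0$, where $\xi_0$ is the unique element supported on $\mathcal T$ with $\ev\xi_0=\ev\xi$.
\end{compactenum}
\end{lemma}
\begin{proof}
By semisimplicity, $\ev$ is bijective on the elements supported on $\mathcal T$. By the sliding property, every flat element equals $\Omega_Y\xi_0$ for such an element $\xi_0$, and $\ev(\Omega_Y\xi_0)=\ev\xi_0$. This proves the first claim.

Expand $\Omega_Y\xi_0$ as a sum over the colours $b_p$ of the circles, and assign the colour $1$ to the outer face. An edge outside $\mathcal T$ has a component with colour $1$ only if the colours of its two faces agree. These edges form a spanning tree of the dual graph. Hence only the term with all $b_p=1$ contributes.
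\end{proof}

\section{Mixed-state phases}
\label{sec:phases}

A \emph{state} is a density operator on a tensor product $\bigotimes_{v\in V}H_v$. A \emph{gate} with support $X\subset V$ is a quantum channel from $\bigotimes_{v\in X}H_v$ to $\bigotimes_{v\in X}H'_v$. The spaces $H'_v$ are arbitrary, so gates may add and discard ancillas.

\begin{definition}[\cite{CP,SLM}]
A {\bf circuit} is a sequence of gates $g_1,\ldots,g_n$, divided into consecutive layers of gates with disjoint supports. Its {\bf range} is the sum over the layers of $1+\delta$, where $\delta$ is the largest diameter of a support in the layer. It is {\bf locally reversible} on a state $\rho$ if for every $k$ there is a gate $\bar g_k$, with the same support as $g_k$, such that
$$\bar g_k\,g_kg_{k-1}\cdots g_1(\rho)=g_{k-1}\cdots g_1(\rho).$$
\end{definition}

Locally reversible circuits can be composed. The gates $\bar g_n,\ldots,\bar g_1$ form a circuit of the same range that is locally reversible on the output state. We need two general lemmas. The first is an instance of Petz recovery \cite{Pe}.

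\begin{lemma}\label{lem:recover}
Let $\sigma$ be a state that is a product of commuting positive semidefinite operators with supports of diameter at most $1$. Let $R$ be a region and $R^+$ its $1$-neighbourhood. Then a channel from $R^+\setminus R$ to $R^+$ maps $\Tr_R\sigma$ to $\sigma$.
\end{lemma}
\begin{proof}
Write $\sigma=KK'$, where $K$ is the product of the factors whose support meets $R$. The operator $k=\Tr_RK$ acts on $R^+\setminus R$ and commutes with $K'$, and $\Tr_R\sigma=kK'$. With inverses taken on the support of $k$, the map
$$\xi\mapsto K^{1/2}\big(k^{-1/2}\xi k^{-1/2}\oo 1_R\big)K^{1/2}$$
is completely positive and preserves the trace of operators on that support. It therefore extends to a channel. The support of $K$ is contained in that of $k\oo1_R$, so this channel sends $kK'$ to $KK'$.
\end{proof}

Every gate can be dilated to an isometry. We place its environment at one of the vertices in its support. The second lemma is a version of the localisation property in \cite{SLM}.

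\begin{lemma}\label{lem:env}
Suppose that a locally reversible circuit of range $\ell$ maps $\rho$ to $\rho'$. Dilate its gates, and let $\tau$ be the joint state of the output and of the environments located in a region $X$. Then $\tau$ is obtained from $\rho'$ by a channel on the $\ell$-neighbourhood of $X$.
\end{lemma}
\begin{proof}
Call a gate \emph{marked} if its support meets $X$ or the support of an earlier marked gate. Marked gates lie in the $\ell$-neighbourhood of $X$. An unmarked gate is disjoint from all earlier marked gates, so we may apply all unmarked gates first. Let $\sigma$ be the state they produce.

In the new order, the input of a marked gate $g_k$ is its original input, followed by the unmarked gates with index greater than $k$. These commute with $g_k$ and $\bar g_k$. Hence $\bar g_k$ still undoes $g_k$. The reverses of the marked gates therefore map $\rho'$ to $\sigma$. Applying the dilated marked gates to $\sigma$ and discarding the environments outside $X$ gives $\tau$.
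\end{proof}

\section{Holonomies and decohered string-net states}
\label{sec:hol}

Fix a realisation $(\C,\B)$. We use the string-net model with a \emph{tail} at each cilium \cite{HGW,CGHP} and with all degrees of freedom at the vertices \cite{GHK}. The Hilbert space at a vertex is
$$
H_v=\bigoplus_{t,x_1,\ldots,x_4\in\Irr\C}\Hom_\C(1,t\oo x_1^h\oo x_2^h\oo x_3^h\oo x_4^h),\qquad \langle f,g\rangle\,\id_1=f^\dagger g .
$$
We call $t$ and $x_i$ \emph{labels}, and reserve the word \emph{colour} for networks. Let $A_e$ be the projector onto the vectors with equal labels at the two ends of an edge $e$. Let $D_v$ be multiplication by $d_t$ on $H_v$, and set $D=\prod_vD_v$.

For an edge end $h$ and $b\in\B$, define
$$\M_h(b)=\bigoplus_{x,x'\in\Irr\C}\Hom_\C\big((x\oo b)^h,x'^h\big),\qquad\qquad 1_h=\sum_x\id_{x^h}\in\M_h(1).$$
Given a morphism $N:1\to b_1^h\oo\cdots\oo b_4^h$ in $\B$ and a vector $f$ in a summand of $H_v$, placing $N$ on top of $f$ gives a morphism $N*f:1\to t\oo\bigotimes_i(x_i\oo b_i)^h$. Explicitly, $N*f$ is $f\oo N$ followed by half-braidings that move each $b_i$ next to $x_i$. None of them involves $t$. For $m_i\in\M_{h_i}(b_i)$, and for an edge $e$ with outgoing end $h$ and incoming end $h'$, we set
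\begin{align}
O_v(N,m_1,\ldots,m_4)f&=(\id_t\oo m_1\oo\cdots\oo m_4)(N*f),\label{eq:vertexop}\\
\Phi_e(b)&=\sum_{x,x'}\ \sum_{\mu:x'\to x\oo b}(d_x/d_{x'})^{1/2}\;\mu^\dagger\oo\mu^*\ \in\ \M_h(b)\oo\M_{h'}(b).\label{eq:edgevec}
\end{align}

\begin{definition}\label{def:hol}
The {\bf holonomy} $\Hol_G(W)$ of a network $W=(b_e,N_v)$ on $G$ is the operator $\bigotimes_{v\in G}O_v(N_v,\ldots)$, with $\Phi_e(b_e)$ inserted at the two ends of each edge $e$ of $G$ and $1_h$ at all other edge ends.
\end{definition}

Since $\Phi_e(1)$ produces $A_e$, adding an edge $e$ to $G$ multiplies the holonomy by $A_e$. We omit the index $G$ when it is clear from the context.

\begin{lemma}\label{lem:hol}$\quad$
\begin{compactenum}
\item $\Hol_G$ is a linear and multiplicative map on $\Sk_\B(G)$. Its values commute with all $A_e$ and $D_v$.
\item The face operators $B_p=\Hol_{p}(\Omega_p)$, formed on the four edges of $p$, are commuting orthogonal projectors.
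\end{compactenum}
\end{lemma}
\begin{proof}
1. As in \eqref{eq:skein}, the joint image of the $A_e$, $e\in G$, is the space of diagrams $\bigotimes_vf_v$ with arbitrary objects on the edges of $G$, modulo moving morphisms along edges. We identify a vector $\bigotimes_vf_v$ with simple labels with $\prod_{e\in G}d_{x_e}^{1/2}$ times its diagram. By \eqref{eq:complete}, the holonomy then sends the diagram $\bigotimes_vf_v$ to the diagram $\bigotimes_vN_v*f_v$. This respects moving morphisms along edges in both layers, because half-braidings are natural and the morphisms of $\B$ are central. It is multiplicative because $\B\to Z(\C)$ is braided, which gives $N'*(N*f)=(N'*N)*f$. The holonomy preserves the labels of tails and of edge ends outside $G$, and it absorbs $A_e$ on both sides for $e\in G$. This gives the commutation relations.

2. By the first part, the $B_p$ are commuting idempotents. A matrix element of $\Hol(\gamma_p(b))$ is a sum of products of four closed diagrams. Each contains a $b$-arc that joins two adjacent edge ends and passes over the tail in that corner, if there is one. Complex conjugation reflects these diagrams. Crossings are preserved, since half-braidings are unitary. Bending the $b$-leg of $\mu:x'\to x\oo b$ gives $(d_{x'}/d_x)^{1/2}\nu^\dagger$, where $\nu$ runs over a basis of isometries $x\to x'\oo b^*$. This happens at both ends of each edge, so the coefficient in \eqref{eq:edgevec} becomes $(d_{x'}/d_x)^{1/2}$. This is the coefficient of $\nu$ in $\Phi_e(b^*)$. Hence $\Hol(\gamma_p(b))^\dagger=\Hol(\gamma_p(b^*))$, and $B_p$ is self-adjoint.
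\end{proof}

\begin{definition}\label{def:state}
The {\bf decohered string-net state} $\rho(\C,\B)$ is the normalisation of
$$D\,\Hol_\Gamma(\Omega_\Gamma)=\prod_vD_v\prod_eA_e\prod_pB_p .$$
We write $\rho_\B=\rho(\B,\B)$ for the state of the canonical realisation.
\end{definition}

This operator is non-zero. Indeed, on vectors with trivial tails, $\Hol(\gamma_p(b))$ is the Levin-Wen face operator for the object $b\in\C$, which acts by $d_b$ on Levin-Wen ground states.

\begin{remark}
{\rm The following interpretation is not used in the proofs. In the joint image of the $A_e$, each face carries an anyon $a\in\Irr Z(\C)$ \cite{HGW,CGHP}. By the orthogonality relations in \cite{Mu}, the operator $B_p$ projects onto the anyons in the centraliser $\B'$. The operator $D$ gives each of them the weight $\sum_td_t\dim\Hom_\C(t,a)=d_a$. Thus $\rho(\C,\B)$ is an incoherent gas of the anyons in $\B'$.

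For $\B=Z(\C)$ it is the normalised projector onto the Levin-Wen ground space. If $\C$ is faithfully graded by a group $G$ and $\B$ is the centraliser of $\Rep G\subset Z(\C)$, it is the dephased string-net state of \cite{EC}, mixed over the topological sectors. This includes the loop ensemble and the dephased Ising string-net.}
\end{remark}

\section{Domain walls and locally reversible circuits}
\label{sec:walls}

\subsection{Inhomogeneous models}

To interpolate between $\rho(\C,\B)$ and a state that depends only on $\B$, we let the category vary over the lattice. Near a domain wall this requires additional tails.

An \emph{inhomogeneous model} assigns to each vertex a category $\C_v\in\{\C,\B\}$ and either one tail, at the cilium, or four tails, one in each corner. An edge carries the category $\C_e=\C$ if both of its vertices carry $\C$, and $\C_e=\B$ otherwise. We set
$$
H_v=\bigoplus\Hom_{\C_v}(1,t_1\oo x_1^h\oo t_2\oo x_2^h\oo t_3\oo x_3^h\oo t_4\oo x_4^h),
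$$
where $t_i\in\Irr\C_v$ and $x_i$ is a simple object in the category of the $i$th edge. The tails $t_2,t_3,t_4$ are omitted at a vertex with one tail. If $\C_v=\C$, objects and morphisms of $\B$ are mapped to $\C$. The operator $D_v$ multiplies by the product of the dimensions of the tails, and $\M_h(b)$ and $\Phi_e(b)$ are formed in $\C_e$.

The functor $\B\to\C$ is a unitary tensor functor that sends the braiding to the half-braiding. Hence Definition \ref{def:hol}, Lemma \ref{lem:hol} and its proof apply without change.

\begin{definition}
An inhomogeneous model is {\bf regular} if all vertices carry $\C$, or if all vertices have four tails.
\end{definition}

\subsection{Partial traces of holonomies}

The second part of the next lemma is a categorical counterpart of the faithfulness result in \cite{Me}. It is the step that uses the positions of the cilia.

\begin{lemma}\label{lem:kill}$\quad$
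\begin{compactenum}
\item Suppose that $v$ has four tails or that $\C_v=\B$, and let $b_1,\ldots,b_4\in\Irr\B$. Then we have $\Tr\big(D_vO_v(N,m_1,\ldots,m_4)\big)=0$ for all $N$ and $m_i$, unless $b_1=\cdots=b_4=1$.
\item Let $W$ be a network on $\Gamma$ with simple colours. Let $R$ contain a vertex $w$ and its western and southern neighbours. In a regular model, $\Tr_R(D\Hol(W))=0$ unless the northern and eastern edges at $w$ have colour $1$.
\end{compactenum}
\end{lemma}
\begin{proof}
The operator \eqref{eq:vertexop} is composition with $\id_{t_1}\oo K$, for a morphism $K$ that does not depend on $t_1$. By \eqref{eq:qtrace}, the trace of $D_vO_v$ is a sum of closed diagrams $\tr K$ on the sphere. Each consists of parallel circles
$$x_1,\ t_2,\ x_2,\ t_3,\ x_3,\ t_4,\ x_4$$
and of the morphism $N$, which lies above them. The leg $b_i$ of $N$ is attached to the circle $x_i$ by $m_i$. The circles $t_i$, if present, are summed with weights $d_{t_i}$.

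1. The circle $x_1$ lies in a disc that contains no other circle. Together with $m_1$, it is a morphism $\varphi:b_1^h\to 1$ in $\C_v$. Let $b_1\neq1$. If $\C_v=\B$, then $\varphi=0$. If $v$ has four tails, the sum over $t_2$ vanishes by Lemma \ref{lem:circle}, because $\B\to Z(\C)$ is full. Thus a non-zero trace requires $b_1=1$. The circles $x_1$ and $t_2$ are then scalars and can be removed. The same argument gives $b_2=1$ and $b_3=1$, and then $N\neq0$ implies $b_4=1$.

2. If $w$ has four tails, the first part applies. Otherwise all vertices carry $\C$. Let $v$ be the southern neighbour of $w$ and $e$ the edge from $v$ to $w$. Fix all summation indices in $\Tr_R(D\Hol(W))$ except those of $\Phi_e$. The trace forces $x'=x$ in \eqref{eq:edgevec}, so we must sum the product of the diagrams at $v$ and $w$ over $x$ and $\mu$.

At $v$, the edge $e$ is the first edge. Hence no circle lies on the eastern side of its circle. At $w$ it is the third edge, and the only circle on its eastern side is $x_4$. This circle is a morphism $\varphi:b\to1$ in $\C$, where $b$ is the colour of the eastern edge at $w$.

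By \eqref{eq:complete}, the sum over $\mu$ glues the two spheres along $\mu^\dagger$ and $\mu^*$ and contributes a factor $d_x$. The two $x$-circles merge into a single circle, to which no strand is attached, and their eastern sides merge into a disc. All coloured strands and morphisms can be pulled off this disc, except the strand $b$ that ends at $\varphi$. The sum over $x$ is therefore the one in Lemma \ref{lem:circle}, and it vanishes unless $b=1$.

For the northern edge at $w$, let $v$ be the western neighbour. The edge from $v$ to $w$ is the last edge at $v$ and the second edge at $w$. On its northern side there is no circle at $v$ and only the circle $x_1$ at $w$. The same argument applies.
\end{proof}

\begin{proposition}\label{prop:marginal}
Suppose that two regular models differ only in the data assigned to one vertex $u$. Let $R$ be the square of radius $3$ around $u$. Then the operators $\Tr_R(D\Hol(\Omega_\Gamma))$ of the two models are positive multiples of each other.
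\end{proposition}
\begin{proof}
Expand $\Omega_\Gamma$ in networks $W$ with simple colours. This expansion takes place in $\Sk_\B(\Gamma)$ and is the same for both models. Apply Lemma \ref{lem:kill} to all $w$ within distance $2$ of $u$. In either model, $W$ contributes only if it has colour $1$ on all edges at $u$ and at its four neighbours.

For such a network, take $N_v=\id_1$ at these five vertices. With the labels of its edge ends fixed, such a vertex with $k$ tails contributes the factor $(\dim\C_v)^{k-1}d_{x_1}d_{x_2}d_{x_3}d_{x_4}$. The sum over the label of an edge $e$ at $u$ thus splits off as $\sum_xd_x^2=\dim\C_e$. These four numbers and $(\dim\C_u)^{k-1}$ do not depend on $W$, and all other factors agree in the two models.
\end{proof}

\subsection{Construction of the circuit}

\begin{theorem}\label{th:circuit}
Let $(\C_1,\B_1)$ and $(\C_2,\B_2)$ be realisations of braided equivalent categories. Then a locally reversible circuit with at most $1200$ layers of gates on $9\times9$ squares maps $\rho(\C_1,\B_1)$ to $\rho(\C_2,\B_2)$.
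\end{theorem}
\begin{proof}
Start with the model for a realisation $(\C,\B)$. First replace one tail by four tails, one vertex at a time. Then replace $\C$ by $\B$, one vertex at a time. All models in this sequence are regular. By Proposition \ref{prop:marginal} and induction, their operators $D\Hol(\Omega_\Gamma)$ are non-zero and can be normalised.

Let $\sigma$ and $\sigma'$ be consecutive states, with models that differ at $u$. Proposition \ref{prop:marginal} gives $\Tr_R\sigma=\Tr_R\sigma'$. Both states satisfy the assumptions of Lemma \ref{lem:recover}. Hence $\Tr_R$, followed by the recovery channel for $\sigma'$, is a gate on the $9\times9$ square around $u$ that maps $\sigma$ to $\sigma'$. Exchanging $\sigma$ and $\sigma'$ gives a reverse gate with the same support.

Each of these squares meets at most $288$ others. Greedy colouring divides the vertices into at most $289$ classes, within which the squares are disjoint. Treating the vertices class by class, we obtain a locally reversible circuit with at most $578$ layers.

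In the final model every vertex carries $\B$ and has four tails. By Theorem \ref{th:cited}, there is a unitary braided equivalence $\B_1\to\B_2$. It identifies the two final states by on-site unitaries. Composing the circuit for $(\C_1,\B_1)$, these unitaries and the reverse of the circuit for $(\C_2,\B_2)$ requires at most $1157$ layers.
\end{proof}

Every intermediate state of this circuit is a product of commuting operators of diameter at most one. In particular, the circuit also satisfies the condition of finite Markov length in \cite{SLM}.

\section{From circuits to braided functors}
\label{sec:functor}

By Theorem \ref{th:circuit}, it is enough to prove the converse for canonical realisations. We first describe holonomies on a disc in the canonical model of a premodular category $\A$. We then compare them with holonomies that are transported through a circuit.

\subsection{Holonomies on a disc}

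For a region $Y$, let $P_Y=\Hol_Y(\Omega_Y)$ be the product of its edge and face projectors in the canonical model of $\A$.

\begin{lemma}\label{lem:discmarginal}
For a disc $Y$ one has $\Tr_{V\setminus Y}\rho_\A=c\,P_Yw_Y$ with $c>0$. Here $w_Y$ multiplies by the dimensions of the labels of all tails in $Y$ and of all edge ends in $\partial Y$. In particular, the support of this marginal is the image of $P_Y$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:kill}, the partial trace retains only the component of $\Omega_\Gamma$ with colour $1$ on all edges outside $Y$. As in Proposition \ref{prop:marginal}, the traced vertices contribute a constant and a factor $d_x$ for each end in $\partial Y$. The component is flat on $Y$. By Lemma \ref{lem:disc} it is a multiple of $\Omega_Y$. The multiple is positive, since the marginal is a state.
\end{proof}

For each edge end $h$, there is an object $M_h\in\A$ with $\M_h(a)=\Hom_\A(a^h,M_h)$ naturally in $a$. For outgoing $h$ it is $\bigoplus_{x,x'}x^*\oo x'$. A network with legs $M_h$ amounts to a network with simple colours $a_h$ on $\partial Y$, together with elements $m_h\in\M_h(a_h)$. Inserting $m_h$ in place of $1_h$ extends $\Hol_Y$ to $\Sk_\A(Y;M)$.

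\begin{lemma}\label{lem:boundary}$\quad$
\begin{compactenum}
\item The map $O_v:\bigoplus_{a_i\in\Irr\A}\Hom_\A(1,\bigotimes_ia_i^h)\oo\bigotimes_i\M_{h_i}(a_i)\to\End(H_v)$ is injective.
\item For a disc $Y$, evaluation identifies the holonomies of flat elements of $\Sk_\A(Y;M)$ with $\Hom_\A(1,\bigotimes_{h\in\partial Y}M_h)$.
\item Under this identification, the product of two operators is obtained by placing the first on top of the second and joining the two legs at each $h$ by a multiplication $M_h\oo M_h\to M_h$ with unit $1_h$.
\end{compactenum}
\end{lemma}
\begin{proof}
Fix the labels $x_i,x_i'$. Then $O_v$ is composition with $\id_t\oo K$, where $K:\bigotimes_ix_i^h\to\bigotimes_ix_i'^h$. As $t$ runs over all simple objects, the operator determines $K$. By duality and the invertibility of the braiding, the space of such $K$ is isomorphic to $\Hom_\A(1,\bigotimes_iy_i)$, where $y_i$ is the summand of $M_{h_i}$ with labels $x_i,x_i'$. The map $(N,m_i)\mapsto K$ is the isomorphism obtained by decomposing each $y_i$ into simple objects. This proves the first claim.

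As $\Phi_e(a)\neq0$ for simple $a$, it follows that $\Hol_Y$ is injective. Lemma \ref{lem:disc} gives the second claim. The third follows from $N'*(N*f)=(N'*N)*f$, as in Lemma \ref{lem:hol}. The multiplication of $M_h$ is induced by composing morphisms $x\oo a\to x'$ and $x'\oo a'\to x''$.
\end{proof}

We use two consequences of the third part.
\begin{compactitem}
\item[(M1)] If at every leg one of the two factors has the unit, their product is the diagram of the first placed over the diagram of the second.
\item[(M2)] If an operator has the unit at all legs outside an interval of $\partial Y$, left multiplication by it is composition with an endomorphism of the legs in that interval.
\end{compactitem}

\subsection{Transported holonomies}

For the rest of this section, suppose that a circuit of range $\ell$ maps $\rho_\A$ to $\rho_\B$. It need not be locally reversible. Set $r=\ell+2$ and assume $L\geq1000r$.

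{\bf Geometry.} Consider the rectangle $\Delta=[0,500r]\times[0,100r]$. For $i=1,2,3$ we attach to it an upper \emph{ear}
$$E_i=[200(i-1)r,\ 200(i-1)r+100r]\times(100r,200r]$$
and a lower ear $E_{i'}$, its mirror image in the horizontal axis of $\Delta$. Let $z_i=(200(i-1)r+50r,150r)$ and its mirror image $z_{i'}$ be the \emph{centres} of the ears. For a set $J$ of ears, let $Y_J$ be the union of $\Delta$ with the ears in $J$. This is a disc. Let $Y_J^\circ$ be obtained from it by removing the squares of radius $3r$ around the centres. We write $P_J$ and $P_J^\circ$ for the projectors of these two regions. The \emph{core} of $Y_J$ consists of its vertices at distance more than $r$ from the complement. It is again a disc.

{\bf Open ribbon graphs.} In the canonical model of $\B$, the diagrams in the proof of Lemma \ref{lem:hol} are themselves $\B$-coloured ribbon graphs, and holonomies act by stacking. This extends to graphs with ends. At a centre $z$ we allow an additional vertical strand $b\in\B$, by replacing $H_z=H_z(1)$ with
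$$H_z(b)=\bigoplus\Hom_\B(1,t\oo x_1^h\oo\cdots\oo x_4^h\oo b).$$
A ribbon graph $T$ in $\Sigma_G\times[0,1]$ may now have incoming ends at the points $(z,0)$ and outgoing ends at the points $(z,1)$. Stacking defines an operator $\Hol(T)$ on the vertices of $G$, between the corresponding spaces. It is compatible with composition and with the sliding property. We call $T$ \emph{admissible} for $J$ if it lies over the core of $Y_J$ and its ends are at centres of ears in $J$. Only tensor products of at most three simple objects are needed as colours of ends.

{\bf Dilation.} Dilate the gates of the circuit. At each vertex choose a Hilbert space $K_v$ that contains the space of this vertex, with its environments, at every stage of the circuit. At the centres, we require that it also contains the spaces $H_z(b)$ tensored with the final environment. The dilated gates extend to unitaries on the spaces $K_v$ in their supports. Let $U$ be the product of these unitaries.

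Operators of the two models act trivially on environments. At the vertices where they act, they are extended by zero to $K_v$. For a ribbon graph $T$ we set
$$\widetilde T=U^\dagger\Hol(T)\,U .$$
This operator is supported within distance $\ell$ of $T$. For each ear $j$, define an object of $\A$ by
$$X_j=\Big(\bigotimes_hM_h\Big)\oo\End\Big(\bigotimes_{v\in E_j}K_v\Big),$$
where $h$ runs over the edge ends in $\partial\Delta$ that point into $E_j$, and the second factor is a multiplicity space. Let $X_J$ be the tensor product of the $X_j$, $j\in J$, in their order along $\partial\Delta$. We insert the unit $1_h$ at all other legs. By Lemma \ref{lem:boundary}, this identifies $\Hom_\A(1,X_J)$ with a space of operators on $Y_J$.

\begin{lemma}\label{lem:transport}$\quad$
\begin{compactenum}
\item If $T$ is admissible for $J$, then $\widetilde TP_J^\circ\in\Hom_\A(1,X_J)$.
\item Let $W$ be admissible for $J$ and without incoming ends. Then $Q_J(W)=\widetilde WP_J$ lies in $\Hom_\A(1,X_J)$ and satisfies $P_J^\circ Q_J(W)=Q_J(W)$. It depends only on the skein class of $W$ over the core with its faces filled in.
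\item If $W,W'$ are such graphs for disjoint sets $J,J'$, then $Q_{J\cup J'}(WW')=Q_J(W)\,Q_{J'}(W')$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $B_p$ be a face projector of the model for $\B$. The projector $U^\dagger B_pU$ has expectation value one in $\rho_\A$. It is supported on the $\ell$-neighbourhood of $p$, which is a disc. Lemma \ref{lem:discmarginal} implies
\begin{equation}\label{eq:flat}
U^\dagger B_pU\,P_Y=P_Y\qquad\text{if $Y$ contains the $\ell$-neighbourhood of $p$.}
\end{equation}
The same then holds for the projectors $A_e$ on the edges of $p$. By the sliding property, $\widetilde WP_J$ is unchanged when $W$ is moved across any face of the core. Likewise, $\widetilde TP_J^\circ$ is unchanged by isotopies in the core that are fixed within distance $5r$ of the centres.

1. By the injectivity of $O_v$, an operator on $Y_J$ is a sum of holonomies on $\Delta$, with units at the legs outside the ears, tensored with operators on the ears, if and only if the following conditions hold:
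\begin{compactenum}[(a)]
\item At each vertex $v\in\Delta$, it lies in the image of $O_v$.
\item At each edge $e$ of $\Delta$, the two ends have the same colour $a$, and the factor in $\M_h(a)\oo\M_{h'}(a)$ is proportional to $\Phi_e(a)$.
\item At each $h\in\partial\Delta$ that does not point into an ear in $J$, the colour is $1$ and the factor in $\M_h(1)$ is proportional to $1_h$.
\end{compactenum}
Each condition states that the operator lies in $\mathcal S\oo\End(\text{remaining vertices})$, for a space $\mathcal S$ of operators on a vertex $u\in\Delta$ and at most one neighbour. Such a condition is preserved under left multiplication by operators supported elsewhere. It holds for the holonomy $P_J^\circ$. We can move $T$ off the square of radius $r$ around $u$ by an allowed isotopy, because the ears and $\Delta$ have width $100r$ and $u$ has distance at least $50r$ from the centres. Then $\widetilde T$ acts trivially on $u$ and its neighbours. Hence $\widetilde TP_J^\circ$ satisfies all the conditions. It is unchanged under right multiplication by $P_\Delta$, so the corresponding network on $\Delta$ is flat.

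2. The dependence on the skein class was shown above. The operator $P_J$ is the product of $P_J^\circ$ with an operator on the ears, so the first part gives $Q_J(W)\in\Hom_\A(1,X_J)$. Each local factor of $P_J^\circ$ has distance more than $3r$ from the centres. We can move $W$ to distance more than $\ell$ from it. The factor then commutes with $\widetilde W$ and is absorbed by $P_J$.

3. One has $P_{J\cup J'}=P_{J'}P_J$. The factors of $P_J$ that involve a vertex of an ear commute with $\widetilde W'$, because $W'$ lies over the core of $Y_{J'}$. The product of the other factors is $P_\Delta$, and $P_\Delta Q_{J'}(W')=Q_{J'}(W')=Q_{J'}(W')P_\Delta$ by the second part. Hence $\widetilde W'P_{J\cup J'}=P_J\widetilde W'P_{J'}$. Left multiplication by $\widetilde W$ proves the claim.
\end{proof}

\subsection{The braided functor}

\begin{theorem}\label{th:functor}
If a circuit of range $\ell$ maps $\rho_\A$ to $\rho_\B$ and $L\geq1000(\ell+2)$, then there is a braided tensor functor $F:\B\to\A$.
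\end{theorem}
\begin{proof}
1. Let $I\subset\{1,2,3\}$ be an interval and $I'$ the corresponding set of lower ears. For tuples $\mathbf b=(b_i)_{i\in I}$ and $\mathbf c=(c_i)_{i\in I}$, a morphism $g:\mathbf b\to\mathbf c$ means a morphism between their tensor products. Draw $g$ in the plane, running from the lower to the upper centres, and bend its ends upwards. This gives a ribbon graph $W_g$ without incoming ends. Set $X_i^-=X_{i'}^*$. By duality, we regard $Q_{I\cup I'}(W_g)$ as a morphism in $\A$,
$$Q(g):\bigotimes_{i\in I}X_i^-\to\bigotimes_{i\in I}X_i .$$
By Lemma \ref{lem:transport}, it is well defined and linear in $g$. For morphisms on adjacent intervals, the third part of that lemma and (M1) give
\begin{equation}\label{eq:tensor}
Q(g\oo g')=Q(g)\oo Q(g').
\end{equation}

For each morphism $f$ of tuples there is a ribbon graph $T_f$, admissible for $I$, such that $T_fW_g$ represents $fg$. It is obtained by drawing $f$ vertically above an arc through the upper centres. Lemma \ref{lem:transport} gives
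$$Q(fg)=\widetilde T_f\,Q(g)=(\widetilde T_fP_I^\circ)\,Q(g),\qquad\qquad \widetilde T_fP_I^\circ\in\Hom_\A(1,X_I).$$
Now apply (M2), and repeat the argument at the lower ears. We obtain endomorphisms $L_f$ of $\bigotimes_iX_i$ and $R_f$ of $\bigotimes_iX_i^-$ such that, whenever the composites are defined,
\begin{equation}\label{eq:LR}
Q(fg)=L_f\circ Q(g),\qquad\qquad Q(gf)=Q(g)\circ R_f .
\end{equation}

2. Let $\mathbf F(\mathbf b)\subset\bigotimes_iX_i$ be the image of $Q(\id_{\mathbf b})$. For $f:\mathbf b\to\mathbf c$, equation \eqref{eq:LR} gives
$$L_f\circ Q(\id_{\mathbf b})=Q(f)=Q(\id_{\mathbf c})\circ R_f .$$
Thus $L_f$ restricts to a morphism $\mathbf F(f):\mathbf F(\mathbf b)\to\mathbf F(\mathbf c)$. It is characterised by $\mathbf F(f)\circ Q(\id_{\mathbf b})=Q(f)$. This shows that $\mathbf F$ is linear and preserves identities, and \eqref{eq:LR} shows that it preserves composition. Write $F_i$ for the functor of the interval $\{i\}$. By \eqref{eq:tensor},
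\begin{equation}\label{eq:Ftensor}
\mathbf F(\mathbf b)=\bigotimes_{i\in I}F_i(b_i),\qquad\qquad \mathbf F(f\oo f')=\mathbf F(f)\oo\mathbf F(f').
\end{equation}
The projectors $P_{\{i\}}$ and $P_{\{i'\}}$ are non-zero morphisms $e_i:1\to X_i$ and $e_i^-:X_i^-\to1$. On the interval $\{i\}$ one has $Q(\id_1)=e_i\circ e_i^-$. We use $e_i$ to identify $F_i(1)$ with $1$.

3. Identity morphisms of $\B$ give isomorphisms of tuples $(b,1)\to(1,b)$ and $(b,c)\to(b\oo c,1)$. Their images under $\mathbf F$ are natural isomorphisms
$$\sigma_b:F_i(b)\to F_{i+1}(b),\qquad\qquad \phi^{\,i}_{b,c}:F_i(b)\oo F_{i+1}(c)\to F_i(b\oo c),\qquad i=1,2.$$
We identify $F_2$ and $F_3$ with $F=F_1$ by means of $\sigma$. Writing $bc$ for $b\oo c$, the composites
$$(b,c,1)\to(bc,1,1)\to(1,bc,1),\qquad (b,c,1)\to(b,1,c)\to(1,b,c)\to(1,bc,1)$$
are equal. By \eqref{eq:Ftensor}, this gives $\phi^1=\phi^2=:\phi$. Similarly, the equality of
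$$(b,c,d)\to(bc,1,d)\to(bc,d,1)\to(bcd,1,1),\qquad (b,c,d)\to(b,cd,1)\to(bcd,1,1)$$
gives $\phi_{bc,d}\circ(\phi_{b,c}\oo\id)=\phi_{b,cd}\circ(\id\oo\phi_{c,d})$. Under our identifications, $\phi_{b,1}$ and $\phi_{1,b}$ are identities. By semisimplicity, these data for simple $b,c,d$ extend to a tensor functor $F:\B\to\A$.

4. Let $\beta$ denote the braidings, and consider $\beta_{b,c}:(b,c)\to(c,b)$ on the interval $\{1,2\}$. Its graph is a $b$-strand from $z_{1'}$ to $z_2$, placed over a $c$-strand from $z_{2'}$ to $z_1$. These strands are admissible for the disjoint sets $\{1',2\}$ and $\{2',1\}$. They define morphisms $q_b:X_1^-\to X_2$ and $q_c':X_2^-\to X_1$. Lemma \ref{lem:transport} and (M1) give
$$Q(\beta_{b,c})=\beta_{X_2,X_1}\circ(q_b\oo q'_c).$$
For $c=1$ this equation reads $q_b=\sigma_b\circ Q(\id_b)$, and for $b=1$ it reads $q_c'=\sigma_c^{-1}\circ Q(\id_c)$. Substituting these expressions gives $\mathbf F(\beta_{b,c})=\beta_{F(b),F(c)}$ under our identifications. Functoriality of $\mathbf F$ now yields $\phi_{c,b}\circ\beta_{F(b),F(c)}=F(\beta_{b,c})\circ\phi_{b,c}$. Hence $F$ is braided.
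\end{proof}

\section{Local reversibility and the classification}
\label{sec:class}

Braided functors in both directions do not imply an equivalence. For example, they exist between $\mathrm{Vec}$ and $\Rep G$ for every finite group $G$. Local reversibility excludes this. The reason is that a summand $1\subset F(b)$ gives an open $b$-string a non-zero expectation value, once it is dressed by operators on the system and its environment near the two ends.

\begin{proposition}\label{prop:full}
If the circuit in Theorem \ref{th:functor} is locally reversible, then $F$ is fully faithful.
\end{proposition}
\begin{proof}
By rigidity and semisimplicity, it suffices to show that $\Hom_\A(1,F(b))=0$ for simple $b\neq1$. Let $S$ be the straight $b$-strand from $z_{1'}$ to $z_1$, and set $J=\{1,1'\}$. Then $F(b)$ is the image of $Q=\widetilde SP_J:X_1^-\to X_1$. Let $\hat E$ and $\hat E'$ be the ears $E_1$ and $E_{1'}$, each enlarged by the adjacent row of $100r+1$ vertices of $\Delta$. Consider the operator
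$$\Theta=\Tr_{V\setminus(\hat E\cup\hat E')}\big(\widetilde S\rho_\A\big).$$

1. We show that $\Hom_\A(1,F(b))\neq0$ implies $\Theta\neq0$. By Lemma \ref{lem:discmarginal}, tracing out the complement of $Y_J$ gives a non-zero multiple of $Qw_{Y_J}$. Next, trace out the vertices of $\Delta$ outside the two rows. By Lemma \ref{lem:kill}, this retains the component of the flat network $Q$ with colour $1$ on all edges at these vertices. The result is the holonomy of this component on the two rows, multiplied by invertible weights. By Lemma \ref{lem:boundary}, it is non-zero if the component is non-zero.

Choose a spanning tree of $\Delta$ that contains both rows. They are joined by a unique path in the tree. In the tree network with evaluation $Q$, all other branches have colour $1$, since their legs are units. The term with colour $a$ on the path is the $a$-isotypic part of the morphism $Q$. By Lemma \ref{lem:disc}, the component in question is a non-zero multiple of the term with $a=1$. This term is non-zero if $1$ occurs in the image of $Q$.

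2. We show that $\Theta=0$. For an operator $Z$ on $\hat E\cup\hat E'$, one has
$$\Tr(Z\Theta)=\Tr\big(UZU^\dagger\cdot\Hol(S)\cdot U\rho_\A U^\dagger\big).$$
The first factor is supported within distance $\ell$ of $\hat E\cup\hat E'$, and $\Hol(S)$ does not act on environments. Hence only environments within this distance enter. Let $N$ and $N'$ be the $2\ell$-neighbourhoods of $\hat E$ and $\hat E'$. They are rectangles at distance more than $90r$. By Lemma \ref{lem:env}, the state of the output and these environments arises from $\rho_\B$ by a channel on $N\cup N'$.

The strand $S$ leaves $N$ through a single edge $e$, and $N'$ through a single edge. Expanding the vectors \eqref{eq:edgevec} on these two edges gives
$$\Tr(Z\Theta)=\sum_\alpha\Tr\big((Z_\alpha\oo S_\alpha)\rho_\B\big).$$
Here $Z_\alpha$ is an operator on $N\cup N'$, and $S_\alpha$ is the holonomy of the $b$-strand in the complement, with elements of $\M_h(b)$ at its two ends.

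Expand $\Omega_\Gamma$ in networks with simple colours, and apply Lemma \ref{lem:kill} at the vertices just outside $N$. A network contributes only if it has colour $1$ on all edges that leave $N$ other than $e$, and if $1$ occurs in $b_e\oo b$, so that $b_e\cong b^*$. The component of $\Omega_\Gamma$ with these colours is flat on the disc $N$ and has a single non-trivial leg there, which is simple. It vanishes by Lemma \ref{lem:disc}. Thus $\Tr(Z\Theta)=0$ for all $Z$.
\end{proof}

\begin{theorem}\label{th:main}
There is a universal constant $\kappa$ such that, for any two realisations $(\C_1,\B_1)$ and $(\C_2,\B_2)$, the following are equivalent:
\begin{compactenum}[(i)]
\item The categories $\B_1$ and $\B_2$ are braided equivalent.
\item For every $L\geq 10$, a locally reversible circuit with at most $1200$ layers of gates on $9\times 9$ squares maps $\rho(\C_1,\B_1)$ to $\rho(\C_2,\B_2)$.
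\item For some $L$, a locally reversible circuit of range at most $L/\kappa$ maps $\rho(\C_1,\B_1)$ to $\rho(\C_2,\B_2)$.
\end{compactenum}
\end{theorem}
\begin{proof}
Theorem \ref{th:circuit} shows that (i) implies (ii). The circuit in (ii) has range at most $10800$, so (iii) follows by taking $L$ large.

Assume (iii), with a circuit of range $\ell\geq1$. Compose it on both sides with the circuits of Theorem \ref{th:circuit}. This gives a locally reversible circuit from $\rho_{\B_1}$ to $\rho_{\B_2}$, of range $\ell'\leq\ell+21600$. For $\kappa=10^8$ one has $L\geq1000(\ell'+2)$. Proposition \ref{prop:full} gives a fully faithful braided functor $\B_2\to\B_1$, and the reverse circuit gives one in the other direction. Hence the two categories have the same number of simple objects, and both functors are equivalences.
\end{proof}

Local reversibility enters this proof only through Proposition \ref{prop:full}. In the absence of transparent bosons, that proposition can be replaced by Theorem \ref{th:cited}. This yields the classification for the equivalence relation of \cite{EC}.

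\begin{corollary}\label{cor:twoway}
Suppose that $\B_1$ and $\B_2$ have no transparent boson other than $1$. Then they are braided equivalent if and only if, for some $L$, each of $\rho(\C_1,\B_1)$ and $\rho(\C_2,\B_2)$ is mapped to the other by a circuit of range at most $L/\kappa$.
\end{corollary}
\begin{proof}
Given the circuits, Theorems \ref{th:circuit} and \ref{th:functor} provide braided functors in both directions. They are fully faithful by Theorem \ref{th:cited}, and hence equivalences. The converse is Theorem \ref{th:circuit}.
\end{proof}

Gauge theories for finite groups illustrate both directions of Theorem \ref{th:main}. For every $3$-cocycle $\omega$, the centre of $\mathrm{Vec}_G^\omega$ contains $\Rep G$. The phase of $\rho(\mathrm{Vec}_G^\omega,\Rep G)$ does not depend on $\omega$, but by Tannaka duality it determines $G$ up to isomorphism. In particular, the dihedral and quaternion groups of order eight give different phases, although their categories have the same fusion rules, twists and $S$-matrices. The proof of this separation uses no non-contractible loop of the torus.

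Finally, stacking two states corresponds to the Deligne product of their realisations, and every premodular category has a realisation. The assignment $\rho(\C,\B)\mapsto\B$ is therefore an isomorphism of monoids
$$
\frac{\{\text{decohered string-net states}\}}{\text{locally reversible circuits}}\ \ \cong\ \ \frac{\{\text{premodular categories}\}}{\text{braided equivalence}} ,
$$
and the left-hand side is the same for circuits of constant, polylogarithmic or any sublinear range.

\end{document}
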